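\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bG}{\mathbf G}
\newcommand{\lf}{\mathrm l}
\newcommand{\rt}{\mathrm r}
\newcommand{\hm}{\mathrm h}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sech}{sech}

\title[A general principle for microscopic conservation laws]{A general principle for microscopic conservation laws, and sharp results for integrable lattices}
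\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any zero-curvature equation on the line or on the lattice, we construct a microscopic conservation law for the perturbation determinant out of the diagonal Green's function. The construction returns the known densities for KdV, NLS, the Toda Lattice, and the Ablowitz--Ladik system. For Lax operators of finite order, this answers a question of Harrop-Griffiths, Killip, and Vi\c{s}an.

We then remove the smallness hypotheses from their two lattice theorems and find the sharp energy and mass thresholds. The modulus of the determinant admits a regular density on the whole resolvent set. We prove that the determinant itself need not.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(t;\kappa)$ be the Lax operator of a completely integrable system and let $L_\circ(\kappa)$ be that of a fixed static solution. The flow acts on $L$ by conjugation, so one expects the perturbation determinant $\det[L/L_\circ]$ to be conserved. A \emph{microscopic} form of this statement is an identity
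\[
\partial_t\rho=\partial_x j \qtq{with} \int\rho\,dx=\log\det[L/L_\circ].
\]
Such an identity can be integrated against a weight, as in Kato's proof of local smoothing \cite{Kato}, and it makes sense for solutions that do not decay.

The sharp well-posedness theorems for KdV \cite{KV} and for NLS and mKdV \cite{HKV2} use densities of a special kind: they are functions of the Green's function on the diagonal, at a single value of the spectral parameter. Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV} found densities of the same kind for the Toda Lattice and for the Ablowitz--Ladik system. Up to signs and renormalizations, the four densities are
\begin{equation}\label{four}
\begin{gathered}
\tfrac1{2g},\qquad \tfrac{qg_{21}-rg_{12}}{2+\gamma},\qquad \tfrac12\log\Bigl[1+\tfrac1{a_nG(n,n+1)}\Bigr],\\
\tfrac12\log\Bigl[1+\tfrac{\alpha_nG_{21}(n,n)}{zG_{11}(n,n)}\Bigr]+\tfrac12\log\Bigl[1+\tfrac{\beta_{n+1}G_{12}(n+1,n+1)}{zG_{11}(n+1,n+1)}\Bigr].
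\end{gathered}
\end{equation}

That paper leaves two matters open. First, each formula was found separately. Its authors sought a principle that would produce such laws for general Lax operators, and reported that they had not found one. Second, their two main theorems are perturbative. For Toda, \cite[Theorem~4.1]{HKV} assumes $\kappa\geq1$ and $H<\delta^2\kappa$, where $H$ is the energy and $\delta$ is a small constant. For Ablowitz--Ladik, \cite[Theorem~5.1]{HKV} assumes $|z|\geq2$ and $|M|e^{|M|}<\delta^2(|z|-|z|^{-1})$, where $M$ is the mass. This excludes the regimes $\kappa\downarrow0$ and $|z|\downarrow1$, which are the ones relevant to continuum limits such as those in \cite{KOVW,KL}. We address both matters.

The principle is Theorem~\ref{T:gen}. When the Lax operator is written as a first-order system $U-\partial$ or $U-S$, the diagonal Green's function becomes a projection, say of rank $k$. Every $k\times k$ minor of the Green's function then factors as a function of $x$ times a function of $y$ for $x<y$, and the logarithmic derivative of either factor is a conserved density. All four expressions in \eqref{four} are averages of these two densities. On the line, if $\mathbf g$ and $\mathbf g_\circ$ denote the matrix-valued diagonal Green's functions of the solution and of the background, and $U,V$ is a traceless zero-curvature pair, then one such average gives the law
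\[
\partial_t\tr\bigl\{U(\mathbf g+\mathbf g_\circ)^{-1}\bigr\}=\partial_x\tr\bigl\{V(\mathbf g+\mathbf g_\circ)^{-1}\bigr\}.
\]
So the reciprocal of the diagonal Green's function is not peculiar to KdV. There is no restriction on the size of the matrices, and no smallness or decay is needed.

For the Toda Lattice, Theorem~\ref{T:Toda} shows that the densities of \cite{HKV} are non-negative, convex, and conserved under the whole hierarchy, for every $\kappa>0$ and every bounded state whose Lax operator is positive definite. This includes all states with
\[
H<\sinh(2\kappa)-2\kappa,
\]
and that threshold is sharp. The densities are summable if and only if the energy is finite. These facts rest on exact formulas that display $\rho$ as a sum of non-negative terms.

For Ablowitz--Ladik, Theorem~\ref{T:AL} covers every $|z|>1$. In the defocusing case there is no condition on the size of the solution. In the focusing case the condition is
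\[
|M|<4\log|z|,
\]
which is again sharp. In \cite{HKV}, coercivity is shown for the quadratic part of a density, after summation. We obtain a density that is non-negative at every site, controls the solution pointwise, and is regular on the whole resolvent set.

The expressions in \eqref{four} have denominators, which may vanish for large solutions. Can a better formula avoid this? For $\log|\det[L/L_\circ]|$ it can, and Theorem~\ref{T:gen} provides one. For the complex logarithm it cannot, even modulo $2\pi i$: Theorem~\ref{T:no} exhibits a topological obstruction for the focusing Ablowitz--Ladik system.

Let us describe what is borrowed. The use of logarithmic derivatives of Jost solutions as conserved densities goes back to Zakharov and Faddeev \cite{ZF}. See \cite{GH,GHMT} for the two lattices, and \cite{HY,TW} for matrix systems. Our principle is this same mechanism, freed from scattering theory and expressed through the Green's function. In particular, the densities \eqref{four} turn out to be symmetrized forms of the classical ones. The equality of the perturbation determinant with a transmission coefficient is known for general systems \cite{GLM,GM,Klaus}; Klaus \cite{Klaus} mentions identifying the corresponding density as a task for future work. Tang and Xu \cite{TX} found the density for the derivative NLS. Our convexity proof uses Kingman's idea \cite{Kingman} of summing log-convex functions. The energy inequality behind the Toda threshold is of the type given by the Killip--Simon sum rule \cite{KS}. In the defocusing case, the terms of our non-negative Ablowitz--Ladik density are, up to normalization, those in the entropy formula of Bessonov and Denisov \cite[Theorem~1]{BD}; see \cite{BG} for Schur functions in the study of this equation. The line bundle behind Theorem~\ref{T:no} is familiar from Evans function theory \cite{AGJ}.

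We do not treat nonlocal Lax operators, such as that of the Benjamin--Ono equation, nor unbounded coefficients. The conservation laws are general, but our positivity statements use additional structure.

Section~\ref{S:gen} contains the general construction and Section~\ref{S:cont} applies it to continuum models. The Toda Lattice is the subject of Section~\ref{S:Toda} and the Ablowitz--Ladik system that of Section~\ref{S:AL}.

\section{Zero curvature}\label{S:gen}

In this section $x$ ranges over either $\Z$ or $\R$. On $\Z$ we also write $n$ for $x$, integrals are sums, $S$ is the shift $(Sf)_n=f_{n+1}$, and $\nabla=S-1$. On $\R$ we set $\nabla=\partial_x$. We consider $N\times N$ matrix functions obeying
\begin{equation}\label{ZC}
\partial_tU_n=V_{n+1}U_n-U_nV_n \qtq{or} \partial_tU=\partial_xV+[V,U].
\end{equation}
We assume that $U$ and $V$ are $C^1$ and are bounded on bounded time intervals. On the lattice we also assume that each $U_n$ is invertible. Lax pairs of finite order are brought to this form by passing to Cauchy data. The Lax operator is
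\[
\bL=U-S\ \text{ on }\ell^2(\Z;\C^N) \qtq{or} \bL=U-\partial\ \text{ on }L^2(\R;\C^N),
\]
with domain $H^1$ in the second case.

Let $T(x,y)$ be the transfer matrix from $y$ to $x$ for the equation $\bL\psi=0$. Let $E^\lf(x)$ and $E^\rt(x)$ be the spaces of values at $x$ of solutions that are square integrable near $-\infty$ and near $+\infty$, respectively. We use the following standard facts \cite{BAG,Palmer}. If $\bL$ is invertible, with Green's function $\bG$, then $\C^N=E^\lf\oplus E^\rt$, and the projection onto $E^\lf$ along $E^\rt$ is
\begin{equation}\label{Pi}
\Pi_n=\bG(n,n)U_n=1+\bG(n,n-1) \qtq{or} \Pi(x)=\bG(x-0,x).
\end{equation}
Moreover, $|\bG(x,y)|\leq c^{-1}e^{-c|x-y|}$, where $c>0$ depends only on bounds for $\|U\|_\infty$ and $\|\bL^{-1}\|$. (The jump condition for $\bG(\cdot,y)$ at $y$ gives the splitting, which is unique because $\bL$ is injective. The decay follows by conjugating $\bL$ with $e^{\pm cx}$.)

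Let $k$ be the rank of $\Pi$. Choose constant matrices $B$ and $C$ of sizes $k\times N$ and $N\times k$, and put $\Delta=\det(B\Pi C)$. Where $\Delta\neq0$, we define densities on the lattice by
\begin{equation}\label{rho Z}
\rho^\lf_n=\log\frac{\det(BU_n\Pi_nC)}{\Delta_n},\qquad \rho^\rt_n=\log\frac{\det(BU_n\Pi_nC)}{\Delta_{n+1}},
\end{equation}
and on the line by
\begin{equation}\label{rho R}
\rho^\lf=\tr\{(B\Pi C)^{-1}BU\Pi C\},\qquad \rho^\rt=\tr\{(B\Pi C)^{-1}B\Pi UC\}.
\end{equation}
In both settings the currents are
\[
j^\lf=\tr\{(B\Pi C)^{-1}BV\Pi C\},\qquad j^\rt=\tr\{(B\Pi C)^{-1}B\Pi VC\}.
\]
There is also a Hermitian variant, which has no singularities. With $Q$ the orthogonal projection onto $\ran\Pi$, we set $j^\hm=\Re\tr(VQ)$ and
\[
\rho^\hm_n=\tfrac12\log\det\bigl(Q_nU_n^*U_n|_{\ran Q_n}\bigr) \qtq{or} \rho^\hm=\Re\tr(UQ).
\]

The subscript $\circ$ refers to a constant background $U_\circ$ for which $\bL_\circ$ is invertible. If $W=U-U_\circ$ is integrable, we define
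\[
\det[\bL/\bL_\circ]={\det}_2(1+\bG_\circ W)\,\exp\int\tr\{\bG_\circ(x-0,x)W(x)\}\,dx,
\]
where $\bG_\circ(x-0,x)$ means $\bG_\circ(n,n)$ on the lattice. There this is the ordinary Fredholm determinant. On the line, $\bG_\circ W$ is in general only Hilbert--Schmidt. See \cite{Simon} for the properties of ${\det}_2$.

\begin{thrm}\label{T:gen}
Suppose \eqref{ZC} holds and $\bL$ is invertible at one time. Then it is invertible at all times, and the following hold.

\textup{(i)} We have $\partial_t\rho^\hm=\nabla j^\hm$ everywhere. Wherever they are defined,
\[
\partial_t\rho^\lf=\nabla j^\lf\qtq{and}\partial_t\rho^\rt=\nabla j^\rt.
\]

\textup{(ii)} If $U-U_\circ$ is integrable, then so is $\rho^\hm-\rho^\hm_\circ$, and
\[
\int(\rho^\hm-\rho^\hm_\circ)\,dx=\log\bigl|\det[\bL/\bL_\circ]\bigr|.
\]
Suppose also that $\Delta_\circ\neq0$ and that $\Delta$ has no zeros. Then
\[
\exp\int(\rho^\lf-\rho^\lf_\circ)\,dx=\exp\int(\rho^\rt-\rho^\rt_\circ)\,dx=\det[\bL/\bL_\circ].
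\]
The integrals converge absolutely, provided the logarithms in \eqref{rho Z} are chosen to converge to their background values.
\end{thrm}

The proof needs two lemmas. The first is the source of the conservation laws.

\begin{lem}\label{L:factor}
Under the hypotheses of Theorem~\ref{T:gen}, $\bL$ is invertible at all times and $\Pi=\Psi\Phi$. Here $\Psi$ is $N\times k$, $\Phi$ is $k\times N$, $\Phi\Psi=1$, and
\[
\Psi(x)=T(x,y)\Psi(y),\quad \Phi(x)=\Phi(y)T(y,x),\quad \partial_t\Psi=V\Psi,\quad \partial_t\Phi=-\Phi V.
\]
\end{lem}

\begin{proof}
Suppose $\bL(0)$ is invertible. Equation \eqref{ZC} is the compatibility condition for the system $\bL Y=0$, $\partial_tY=VY$. Let $Y(t,x)$ be its matrix solution with $Y(0,0)=1$. By Gronwall's inequality, $Z=Y(t,x)Y(0,x)^{-1}$ and $Z^{-1}$ are bounded in $x$. We have $\bL(t)Z=SZS^{-1}\bL(0)$ on the lattice and $\bL(t)Z=Z\bL(0)$ on the line. Thus $\bL(t)$ is invertible, and $Z$ carries $E^\lf$ and $E^\rt$ at time $0$ to their counterparts at time $t$. It follows that $\Pi=Y\Pi(0,0)Y^{-1}$. Now factor $\Pi(0,0)=\Psi_0\Phi_0$ with $\Phi_0\Psi_0=1$, and take $\Psi=Y\Psi_0$ and $\Phi=\Phi_0Y^{-1}$.
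\end{proof}

The second lemma is a Jost--Pais identity, with the proof of \cite{GM}. It does not require $\bL$ to be invertible. We fix a constant factorization $\Pi_\circ=\Psi_\circ\Phi_\circ$ with $\Phi_\circ\Psi_\circ=1$.

\begin{lem}\label{L:JP}
If $U$ is bounded and equals $U_\circ$ outside $[-R,R)$, then
\[
\det[\bL/\bL_\circ]=\det\bigl(\Phi_\circ T_\circ(-R,R)T(R,-R)\Psi_\circ\bigr).
\]
\end{lem}

\begin{proof}
Let $y^+=y+1$ on the lattice and $y^+=y$ on the line, so that $\bG_\circ(x,y)=T_\circ(x,y^+)[\Pi_\circ-\one_{x>y}]$. On $[-R,R)$ this reads $\bG_\circ=\mathcal E\mathcal F-\mathcal K$, where $\mathcal K$ is a Volterra operator and
\[
(\mathcal Ec)(x)=T_\circ(x,-R)\Psi_\circ c,\qquad \mathcal Fh=\int_{[-R,R)}\Phi_\circ T_\circ(-R,y^+)h(y)\,dy.
\]
As ${\det}_2(1-\mathcal KW)=1$, the product rule for ${\det}_2$ gives
\[
{\det}_2(1+\bG_\circ W)\,e^{\tr(\mathcal E\mathcal FW)}=\det\bigl(1+\mathcal FW(1-\mathcal KW)^{-1}\mathcal E\bigr).
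\]
The left side is $\det[\bL/\bL_\circ]$. By Duhamel's formula, $(1-\mathcal KW)^{-1}\mathcal E=T(\cdot,-R)\Psi_\circ$. By the same formula at $x=R$, the matrix on the right is the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
Put $\sigma=\det(B\Psi)$, $\tau=\det(\Phi C)$, and $\nu=\det(\Psi^*\Psi)^{1/2}$. Then $\Delta=\sigma\tau$ and $\nu>0$. Substituting $\Pi=\Psi\Phi$ into the definitions and using Jacobi's formula, we find
\begin{equation}\label{logs}
\begin{aligned}
\rho^\lf&=\nabla\log\sigma,&\rho^\rt&=-\nabla\log\tau,&\rho^\hm&=\nabla\log\nu,\\
j^\lf&=\partial_t\log\sigma,&j^\rt&=-\partial_t\log\tau,&j^\hm&=\partial_t\log\nu.
\end{aligned}
\end{equation}
This proves (i).

Part (ii) concerns a fixed time. The resolvent identity and the decay of the Green's functions show that $\Pi-\Pi_\circ$ is integrable and vanishes at infinity. In particular, the two projections have the same rank. The densities are smooth functions of $(U,\Pi)$, evaluated on a compact set, so the integrals converge absolutely. Since $\rho^\lf-\rho^\rt=\nabla\log\Delta$ and $\Delta\to\Delta_\circ$ at both ends, it suffices to treat $\rho^\lf$ and $\rho^\hm$.

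Suppose first that $W$ is supported in $[-R,R)$, and normalize $\Psi(-R)=\Psi_\circ$. Let $A(x)=\Phi_\circ T_\circ(x,0)\Psi_\circ$. Then $\det A(x)=e^{x\rho^\lf_\circ}$, $|\det A(x)|=e^{x\rho^\hm_\circ}$, and $A(x)^{-1}\to0$ as $x\to\infty$. By Lemma~\ref{L:JP}, the matrix $m=\Phi_\circ\Psi(R)$ satisfies $\det m=\det A(2R)\det[\bL/\bL_\circ]\neq0$. The component of $\Psi(x)$ in $\ker\Pi_\circ$ decays as $x\to\infty$, and so
\[
\Psi(-x)=\Psi_\circ A(R-x)\qtq{and}\Psi(x)=[\Psi_\circ+o(1)]A(x-R)m.
\]
Hence $e^{-2x\rho^\lf_\circ}\sigma(x)/\sigma(-x)\to\det[\bL/\bL_\circ]$. Likewise, $e^{-2x\rho^\hm_\circ}\nu(x)/\nu(-x)$ tends to the modulus of this determinant. In view of \eqref{logs}, this is the claim.

In general, let $W^R=W\one_{[-R,R)}$. Then $\bG_\circ W^R\to\bG_\circ W$ in Hilbert--Schmidt norm. So the determinants converge and the truncated Lax operators are uniformly invertible for large $R$. The identity $\bG^R-\bG=\bG^R(W-W^R)\bG$ then gives $\Pi^R-\Pi\to0$ in $L^1\cap L^\infty$. In particular, $\Delta^R$ stays away from zero if $\Delta$ does. Thus the renormalized densities converge in $L^1$, and (ii) follows.
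\end{proof}

\section{KdV, NLS, \& their generalizations}\label{S:cont}

In this section we work on the line with the averages $\rho=\frac12(\rho^\lf+\rho^\rt)$ and $j=\frac12(j^\lf+j^\rt)$.

For KdV, the operator $-\partial^2+q+\kappa^2$ corresponds to
\[
U=\begin{bmatrix}0&1\\q+\kappa^2&0\end{bmatrix},\qquad\text{with $\tr V=0$ and $V_{12}=2q-4\kappa^2$.}
\]
Here $\Pi_{12}=g$, the scalar diagonal Green's function. Take $B=e_1^T$ and $C=e_2$. As $\tr\Pi=1$, we obtain $\rho=\frac1{2g}$ and $j=\frac{q-2\kappa^2}g$. This is the law of \cite{KV}.

The same choice works for a monic scalar operator of any order with smooth coefficients, and hence for the Boussinesq equation and the other Gelfand--Dickey flows. Let $U$ be the companion matrix, let $B$ select the first $k$ rows, and let $C$ select the last $k$ columns. For $x<y$ we have $\bG(x,y)=\Psi(x)\Phi(y)$, and so $\partial_y\bG=-\bG U(y)$. Column operations then show that $\sigma(x)\tau(y)$ is, up to sign, a Wronskian of the scalar Green's function $G$. Thus
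\[
\rho(y)=\tfrac12(\partial_x-\partial_y)\log\det\bigl[\partial_x^a\partial_y^bG(x,y)\bigr]_{0\leq a,b<k}\Big|_{x=y-0}.
\]

For first-order systems, it is natural to let the background choose $B$ and $C$. Let $\mathbf g=\Pi-\frac12$, which is the mean of the two one-sided limits of $\bG$ at the diagonal.

\begin{prop}\label{P:recip}
Take $B=\Phi_\circ$ and $C=\Psi_\circ$, and suppose $\Pi$ and $\Pi_\circ$ have the same rank. Wherever $\Delta\neq0$,
\[
\rho=\tfrac12\tr\bigl\{U+U(\mathbf g+\mathbf g_\circ)^{-1}\bigr\}\qtq{and}j=\tfrac12\tr\bigl\{V+V(\mathbf g+\mathbf g_\circ)^{-1}\bigr\}.
\]
\end{prop}

\begin{proof}
Let $Q^\lf=\Psi(B\Psi)^{-1}B$ and $Q^\rt=C(\Phi C)^{-1}\Phi$. Then $2\rho=\tr\{U(Q^\lf+Q^\rt)\}$, and likewise for $j$. The matrix $\mathbf g+\mathbf g_\circ=\Pi+\Pi_\circ-1$ satisfies $(\mathbf g+\mathbf g_\circ)Q^\lf=\Pi_\circ$ and $(\mathbf g+\mathbf g_\circ)Q^\rt=\Pi$. Therefore $Q^\lf+Q^\rt-1$ is its inverse.
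\end{proof}

For NLS and mKdV we have $U=\bigl[\begin{smallmatrix}\kappa&q\\r&-\kappa\end{smallmatrix}\bigr]$, and the Lax operator used in \cite{HKV2,HKV} is $\operatorname{diag}(1,-1)\bL$. In the notation of those papers, $\Pi_{11}=1+\frac12\gamma$, $\Pi_{12}=-g_{12}$, and $\Pi_{21}=g_{21}$. So \eqref{rho R} gives
\[
\rho=\kappa+\frac{qg_{21}-rg_{12}}{2+\gamma}.
\]
Proposition~\ref{P:recip} extends this to vector and matrix NLS and to $N$-wave systems.

For focusing systems, the Hermitian density has a sign. Suppose that $U_\circ$ is normal and that $U-U_\circ$ is skew-adjoint. Then $\Pi_\circ$ is the positive spectral projection of $\Re U_\circ=\frac12(U_\circ+U_\circ^*)$, and so
\[
\rho^\hm_\circ-\rho^\hm=\tr\bigl\{(\Re U_\circ)(\Pi_\circ-Q)\bigr\}=\tr\bigl\{|\Re U_\circ|(Q-\Pi_\circ)^2\bigr\}\geq0
\]
throughout the resolvent set.

\section{Toda}\label{S:Toda}

In Flaschka's variables, the Toda Lattice is
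\begin{equation}\label{TL}
\partial_ta_n=a_n(b_{n+1}-b_n),\qquad\partial_tb_n=2(a_n^2-a_{n-1}^2).
\end{equation}
We write $\theta_n=\log(2a_n)$ and $\phi(x)=e^x-1-x$. A \emph{state} is a pair $(\theta,b)$ of bounded real sequences. Its energy
\[
H=\sum_n\bigl[2b_n^2+\phi(2\theta_n)\bigr]
\]
is finite exactly when $\theta,b\in\ell^2$. For $\kappa>0$, let
\[
(Jf)_n=a_nf_{n+1}+a_{n-1}f_{n-1}+b_nf_n\qtq{and}L=\cosh\kappa-J.
\]
This is the operator $L_+$ of \cite{HKV}; results for their $L_-$ follow from the symmetry $(t,b)\mapsto(-t,-b)$. The background is $\theta=b=0$, with Green's function $G_\circ(n,m)=e^{-\kappa|n-m|}/\sinh\kappa$.

The $p$th flow of the hierarchy is $\partial_tJ=[\cP,J]$, where $\cP$ is the strictly upper triangular part of $J^p$ minus its strictly lower triangular part. In components,
\begin{equation}\label{hier}
\partial_t\theta_n=\nabla\bigl[J^p(n,n)\bigr],\qquad\partial_tb_n=\nabla\bigl[2a_{n-1}J^p(n-1,n)\bigr].
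\end{equation}
The case $p=1$ is \eqref{TL}. These flows are globally defined on states and preserve $J$ up to unitary equivalence; see \cite[Chapter~12]{Teschl}.

We work on the set
\[
\Omega_\kappa=\{(\theta,b):\inf\spec L>0\}.
\]
Write $G$ for the Green's function of $L$, and put $K(x)=e^{-2\kappa|x|}$ and $c_m=2a_m^2-\frac12$. The densities and currents of \cite{HKV} are
\begin{align*}
\rho_n&=\kappa-\tfrac12\log\Bigl[1+\tfrac1{a_nG(n,n+1)}\Bigr]-\sum_m\bigl[\theta_mK(n-m)+b_mK(n+\tfrac12-m)\bigr],\\
j_n&=\sinh\kappa-\tfrac1{G(n,n)}-\sum_m\bigl[c_mK(n-\tfrac12-m)+b_mK(n-m)\bigr],\\
\gamma_n&=G(n,n)-\tfrac1{\sinh\kappa}-\tfrac1{\sinh^2\kappa}\sum_m\bigl[\theta_mK(n-\tfrac12-m)+b_mK(n-m)\bigr],\\
{}^\gamma\!j_n&=2a_{n-1}G(n-1,n)-\tfrac{e^{-\kappa}}{\sinh\kappa}-\tfrac1{\sinh^2\kappa}\sum_m\bigl[c_mK(n-1-m)+b_mK(n-\tfrac12-m)\bigr].
\end{align*}
(We have corrected an index: the formula for $j_n$ is printed there with $c_{m-1}$ in place of $c_m$.)

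\begin{thrm}\label{T:Toda}
Let $\kappa>0$.

\textup{(i)} The set $\Omega_\kappa$ is open, convex, and invariant under the hierarchy. It contains every state with $H<\sinh(2\kappa)-2\kappa$, but not every state for which equality holds.

\textup{(ii)} On $\Omega_\kappa$, both $\rho_n$ and $\gamma_n$ are non-negative convex functions of $(\theta,b)$. They are conserved densities for every flow of the hierarchy. Under \eqref{TL}, we have $\partial_t\rho=\nabla j$ and $\partial_t\gamma=\nabla\,{}^\gamma\!j$. Moreover,
\begin{equation}\label{j bound}
0\leq j_n+\tfrac12\sum_mK(n-\tfrac12-m)\phi(2\theta_m)\leq e^\kappa(\rho_{n-1}+\rho_n).
\end{equation}

\textup{(iii)} On $\Omega_\kappa$, the conditions $H<\infty$, $\rho\in\ell^1$, and $\gamma\in\ell^1$ are equivalent. When they hold, $j,{}^\gamma\!j\in\ell^1$ and, with $W=L-L_\circ$,
\begin{align}
\sum_n\rho_n&=-\log{\det}_2(1+G_\circ W)+\tfrac{e^{-\kappa}}{\sinh\kappa}\sum_m\phi(\theta_m),\label{sum rho}\\
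\sum_n\gamma_n&=\tr\{G-G_\circ+G_\circ WG_\circ\}+\tfrac1{\sinh^3\kappa}\sum_m\phi(\theta_m).\label{sum gamma}
\end{align}

\textup{(iv)} If finite-energy states in $\Omega_\kappa$ converge in $\ell^2$ to a state outside $\Omega_\kappa$, then $\sum\rho_n\to\infty$ and $\gamma_n\to\infty$ for every $n$.
\end{thrm}

For $\theta,b\in\ell^1$, separating the first-order traces turns \eqref{sum rho} and \eqref{sum gamma} into the identities of \cite[Theorem~4.1]{HKV}. Part (iv) shows that the finite-energy theory cannot be continued across the boundary of $\Omega_\kappa$. We prepare for the proof with three lemmas.

\begin{lem}\label{L:paths}
The set $\Omega_\kappa$ is open and convex. On it, each $G(n,m)$ is a positive log-convex function of $(\theta,b)$. The same is true for the Green's function of the restriction of $L$ to a half-line.
\end{lem}

\begin{proof}
Openness is clear. Since $a_n>0$, the bottom of the spectrum of $L$ is the infimum of $\langle f,Lf\rangle$ over non-negative unit vectors $f$. For each such $f$, this expression is concave in $(\theta,b)$. Hence $\Omega_\kappa$ is convex.

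Write $L=D-A$, where $D$ is the diagonal part. On $\Omega_\kappa$, the operator $D$ is positive definite and $\sup\spec(D^{-1/2}AD^{-1/2})<1$. Conjugation by $(-1)^n$ shows that this spectrum is symmetric, so $\|D^{-1/2}AD^{-1/2}\|<1$. Thus $G=\sum_{i\geq0}D^{-1}(AD^{-1})^i$. This expresses $G(n,m)$ as a sum over nearest-neighbor paths from $n$ to $m$. The weight of a path is a product of factors $\frac12e^{\theta_l}$ and $(\cosh\kappa-b_l)^{-1}$, and so is log-convex. By H\"older's inequality, sums of log-convex functions are log-convex. The argument on a half-line is the same.
\end{proof}

On $\Omega_\kappa$ we may therefore write $G(n,m)=\psi^\lf_n\psi^\rt_m$ for $n\leq m$. Here $\psi^\lf$ and $\psi^\rt$ are positive solutions of $L\psi=0$ that decay to the left and to the right, with $a_n(\psi^\lf_{n+1}\psi^\rt_n-\psi^\lf_n\psi^\rt_{n+1})=1$. Define
\[
s^\rt_n=\kappa+\log(\psi^\rt_{n+1}/\psi^\rt_n)\qtq{and}s^\lf_n=\kappa+\log(\psi^\lf_n/\psi^\lf_{n+1}).
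\]
The Wronskian relation gives
\begin{equation}\label{s avg}
\tfrac12(s^\lf_n+s^\rt_n)=\kappa-\tfrac12\log\Bigl[1+\tfrac1{a_nG(n,n+1)}\Bigr].
\end{equation}
Restricting $L\psi^\rt=0$ to the half-line $m>n$, whose Green's function we call $G^{>n}$, we get
\begin{equation}\label{Weyl}
e^{s^\rt_n-\kappa}=\tfrac{G(n,n+1)}{G(n,n)}=a_nG^{>n}(n+1,n+1).
\end{equation}
Consequently, $s^\rt$ is a bounded sequence and each $s^\rt_n$ is convex on $\Omega_\kappa$. By reflection, the same holds for $s^\lf$.

The link with Section~\ref{S:gen} is through the Cauchy data $(f_n,a_nf_{n+1})$. With $B=e_1^T$ and $C=e_2$, we have $\Delta_n=G(n,n)$, and the densities \eqref{rho Z} are $\kappa-s^\lf_n$ and $\kappa-s^\rt_n$. By \eqref{s avg}, their average is the third entry in \eqref{four}.

The next lemma gives the exact formulas mentioned in the introduction. They come from a discrete Miura map. For $\bullet\in\{\lf,\rt\}$, let $\Lambda^\bullet_m=\phi(\theta_m+s^\bullet_m)+\phi(\theta_m-s^\bullet_m)$.

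\begin{lem}\label{L:exact}
On $\Omega_\kappa$,
\begin{align}
2\rho_n&=\phi(\theta_n-s^\lf_n)+\phi(\theta_n-s^\rt_n)+\sum_{m<n}K(n-m)\Lambda^\lf_m+\sum_{m>n}K(n-m)\Lambda^\rt_m,\label{rho exact}\\
2j_n&=\sum_{m<n}K(n-\tfrac12-m)\bigl[\Lambda^\lf_m-\phi(2\theta_m)\bigr]+\sum_{m\geq n}K(n-\tfrac12-m)\bigl[\Lambda^\rt_m-\phi(2\theta_m)\bigr].\label{j exact}
\end{align}
\end{lem}

\begin{proof}
Let $u=\theta+s^\rt$, $v=\theta-s^\rt$, $X=e^u-1$, and $Y=e^v-1$. The equation $L\psi^\rt=0$ becomes
\begin{equation}\label{Miura}
u_m+v_m=2\theta_m,\qquad e^{-\kappa}X_m+e^\kappa Y_{m-1}=-2b_m.
\end{equation}
Multiplying the second identity by $K(m-n-\frac12)$ and summing over $m>n$ gives
\begin{equation}\label{summed}
-2\sum_{m>n}K(m-n-\tfrac12)b_m=Y_n+\sum_{m>n}K(m-n)(X_m+Y_m).
\end{equation}
Now $X_m+Y_m=2\theta_m+\Lambda^\rt_m$ and $Y_n=\theta_n-s^\rt_n+\phi(v_n)$. Hence
\[
s^\rt_n-\theta_n-2\sum_{m>n}\bigl[\theta_mK(n-m)+b_mK(n+\tfrac12-m)\bigr]=\phi(v_n)+\sum_{m>n}K(n-m)\Lambda^\rt_m.
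\]
Adding the mirror image of this identity and using \eqref{s avg} yields \eqref{rho exact}.

For the current, we start from
\[
\tfrac1{G(n,n)}=\cosh\kappa-b_n-a_n\tfrac{\psi^\rt_{n+1}}{\psi^\rt_n}-a_{n-1}\tfrac{\psi^\lf_{n-1}}{\psi^\lf_n}.
\]
This says that $2\sinh\kappa-2/G(n,n)-2b_n$ is the sum of $e^{-\kappa}X_n$ and its mirror image. Applying \eqref{summed} at $n-1$ and \eqref{Miura} at $n$, we find
\[
e^{-\kappa}X_n=2\sum_{m>n}K(n-m)b_m+\sum_{m\geq n}K(n-\tfrac12-m)(X_m+Y_m).
\]
As $X_m+Y_m-2c_m=\Lambda^\rt_m-\phi(2\theta_m)$, this proves \eqref{j exact}.
\end{proof}

\begin{lem}\label{L:energy}
The minimum of $H$ over the states outside $\Omega_\kappa$ is $\sinh(2\kappa)-2\kappa$.
\end{lem}

\begin{proof}
Consider a finite-energy state outside $\Omega_\kappa$. The essential spectrum of $J$ is $[-1,1]$, so the top of its spectrum is an eigenvalue $\cosh\kappa'$ with $\kappa'\geq\kappa$. The eigenfunction $\psi$ may be taken strictly positive. As $\sinh(2\kappa)-2\kappa$ is increasing, we may assume $\kappa'=\kappa$.

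Define $u,v,X,Y$ as above, using $\psi$ in place of $\psi^\rt$. Then \eqref{Miura} holds. For large $n$, the restriction of $L$ to $m>n$ is close in norm to that of $L_\circ$. So the half-line formula in \eqref{Weyl} gives $\psi_{n+1}/\psi_n\to e^{-\kappa}$ as $n\to\infty$. Similarly, this ratio tends to $e^\kappa$ as $n\to-\infty$. Thus $v_n\to0$ and $v_n\to-2\kappa$, respectively.

Put $\Theta(v)=\frac12e^{2\kappa}(e^v-1)^2-\phi(v)$. Using \eqref{Miura} and the identity $\phi(u+v)=\phi(u)+\phi(v)+(e^u-1)(e^v-1)$, we obtain
\[
2b_n^2+\phi(2\theta_n)=\tfrac12\bigl(e^{-\kappa}X_n+e^\kappa Y_n\bigr)^2+\phi(u_n+v_{n-1})+\Theta(v_{n-1})-\Theta(v_n).
\]
Summing over $n$ gives $H\geq\Theta(-2\kappa)=\sinh(2\kappa)-2\kappa$.

For equality, let $w_n=1+e^{-2\kappa n}$, $e^{u_n}=w_{n-1}/w_n$, and $e^{v_n}=w_{n+1}/w_n$, and define the state by \eqref{Miura}. This is the Toda soliton. The first two terms on the right above vanish, and the sequence with $\psi_{n+1}/\psi_n=e^{(u_n-v_n)/2-\kappa}$ is an $\ell^2$ null vector of $L$.
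\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Toda}]
Part (i) follows from Lemmas~\ref{L:paths} and~\ref{L:energy} and from isospectrality.

We turn to (ii). Convexity of $\gamma_n$ follows from Lemma~\ref{L:paths}, and that of $\rho_n$ from \eqref{s avg} and \eqref{Weyl}. Lemma~\ref{L:exact} gives $\rho_n\geq0$ and \eqref{j bound}. For $\gamma_n$, we expand $G=G_\circ-G_\circ WG_\circ+G_\circ WGWG_\circ$ and use $2a_m-1=\theta_m+\phi(\theta_m)$ to get
\begin{equation}\label{gamma exact}
\gamma_n=\langle WG_\circ\delta_n,\,G\,WG_\circ\delta_n\rangle+\tfrac1{\sinh^2\kappa}\sum_mK(n-\tfrac12-m)\phi(\theta_m)\geq0.
\end{equation}

Under the $p$th flow, $\partial_tG=[\cP,G]$. As $\cP$ is antisymmetric with bandwidth $p$,
\[
\partial_t\log G(m,n)=\tfrac{(\cP\psi^\lf)_m}{\psi^\lf_m}+\tfrac{(\cP\psi^\rt)_n}{\psi^\rt_n}\qquad\text{whenever $n-m\geq p$}.
\]
Taking differences in $n$ and in $m$ gives the time derivatives of $s^\rt$ and $s^\lf$. Thus
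\[
\partial_t(s^\lf+s^\rt)=\nabla\Bigl[\tfrac{\cP\psi^\rt}{\psi^\rt}-\tfrac{\cP\psi^\lf}{\psi^\lf}\Bigr].
\]
Antisymmetry also gives
\[
\partial_tG(n,n)=\nabla\Bigl[2\sum_{i<n\leq l}\cP(i,l)G(i,l)\Bigr].
\]
The remaining terms in $\rho_n$ and $\gamma_n$ are convolutions of $\theta$ and $b$ with summable kernels, and so are conserved densities by \eqref{hier}. When $p=1$, the two brackets equal $-2/G(n,n)$ and $2a_{n-1}G(n-1,n)$, while $\partial_t\theta_n=\nabla b_n$ and $\partial_tb_n=\nabla c_{n-1}$. This gives the stated currents.

Next we prove (iii). The operator $G$ is bounded and positive definite, and $G_\circ$ is invertible. So \eqref{gamma exact} shows that $\gamma\in\ell^1$ if and only if $W$ is Hilbert--Schmidt, that is, $H<\infty$. It also gives \eqref{sum gamma}.

If $\rho\in\ell^1$, then \eqref{rho exact} shows that the bounded sequences $u$ and $v$ are in $\ell^2$. Then $H<\infty$ by \eqref{Miura}. Conversely, on the finite-energy part of $\Omega_\kappa$, the operator $G-G_\circ$ is Hilbert--Schmidt and depends continuously on $(\theta,b)\in\ell^2$. By \eqref{Weyl}, the sequences $s^\lf$ and $s^\rt$ are in $\ell^2$ and depend continuously on the state. By Lemma~\ref{L:exact}, the same is true of $\rho$ and $j$ in $\ell^1$.

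The resolvent expansion shows that ${}^\gamma\!j$ differs from its linearization at the background by an $\ell^1$ sequence. By \eqref{gamma exact}, $\partial_t\gamma=\nabla\,{}^\gamma\!j$ vanishes to second order at the background. So this linearization is independent of $n$. Being in $\ell^2$, it is zero.

By continuity, it suffices to prove \eqref{sum rho} when $W$ is supported in $[-R,R]$ for some $R$. Telescoping gives
\[
\tfrac12\sum_{n=-R}^{R-1}(s^\lf_n+s^\rt_n)=2R\kappa+\log G(-R,R)-\tfrac12\log\bigl[G(-R,-R)G(R,R)\bigr].
\]
Let $\hat L$ be the inverse of the compression of $G$ to $[-R,R]$. By the Schur complement formula, $\hat L$ is tridiagonal with off-diagonal entries $-a_n$, and $\hat L-\hat L_\circ=W$. Hence $\det(1+G_\circ W)=\det\hat L/\det\hat L_\circ$. Cramer's rule now gives
\[
G(-R,R)=G_\circ(-R,R)\,\frac{\prod_n2a_n}{\det(1+G_\circ W)}.
\]
Sending $R\to\infty$, so that $G(\pm R,\pm R)\to1/\sinh\kappa$, we obtain
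\[
\tfrac12\sum_n(s^\lf_n+s^\rt_n)=\sum_n\theta_n-\log\det(1+G_\circ W).
\]
The linear terms in $\rho$ sum to $-\sum_m[\theta_m\cosh\kappa+b_m]/\sinh\kappa$, while
\[
\tr(G_\circ W)=-\sum_m\bigl[(2a_m-1)e^{-\kappa}+b_m\bigr]/\sinh\kappa.
\]
Together these give \eqref{sum rho}.

Finally, consider (iv). The limiting operator is non-negative and has a strictly positive null vector $\psi\in\ell^2$. Along the sequence, ${\det}_2(1+G_\circ W)\to0$, and so $\sum\rho_n\to\infty$. By Cauchy--Schwarz, $G(n,n)\geq\psi_n^2/\langle\psi,L\psi\rangle\to\infty$, and so $\gamma_n\to\infty$.
\end{proof}

The upper bound in \eqref{j bound} has the form needed for Kato's argument. It says that $-j$ dominates the local potential energy, up to a multiple of the density, for solutions of any size in $\Omega_\kappa$.

\section{Ablowitz--Ladik}\label{S:AL}

Let $\beta_n=\eps\bar\alpha_n$, where $\eps=1$ in the defocusing case and $\eps=-1$ in the focusing case. In the defocusing case we require $|\alpha_n|<1$. The equation
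\begin{equation}\label{AL}
i\partial_t\alpha_n=2\alpha_n-(1-\alpha_n\beta_n)(\alpha_{n+1}+\alpha_{n-1})
\end{equation}
is globally well-posed on $\ell^2$ and conserves $M=-\sum\log(1-\alpha_n\beta_n)$. It is equivalent to \eqref{ZC} with
\[
U_n=\begin{bmatrix}z&\alpha_n\\\beta_n&z^{-1}\end{bmatrix},\qquad
V_n=i\begin{bmatrix}z^2-1-\alpha_n\beta_{n-1}&z\alpha_n-z^{-1}\alpha_{n-1}\\z\beta_{n-1}-z^{-1}\beta_n&1+\alpha_{n-1}\beta_n-z^{-2}\end{bmatrix}.
\]
Throughout, $|z|>1$ and the background is $\alpha=0$. We write $G$ for $\bG$ and set
\[
\cA={\det}_2\bigl(1+G_\circ(U-U_\circ)\bigr).
\]
This is continuous on $\ell^2$ and vanishes exactly when $\bL$ is not invertible. It equals $\det[\bL/\bL_\circ]$ on $\ell^1$, because $G_\circ$ is diagonal and $U-U_\circ$ is off-diagonal.

Let $f_n=G_{21}(n,n)/G_{11}(n,n)$ and $\tilde f_n=G_{12}(n,n)/G_{11}(n,n)$. The densities and currents of \cite{HKV} are
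\begin{align*}
\rho_n&=\tfrac12\log\bigl[1+z^{-1}\alpha_nf_n\bigr]+\tfrac12\log\bigl[1+z^{-1}\beta_{n+1}\tilde f_{n+1}\bigr],\\
j_n&=\tfrac i2\bigl[(z\alpha_n-z^{-1}\alpha_{n-1})f_n+(z\beta_n-z^{-1}\beta_{n+1})\tilde f_n-\alpha_n\beta_{n-1}-\alpha_{n+1}\beta_n\bigr],\\
\gamma_n&=G_{11}(n+1,n)-G_{22}(n+1,n)-1,\\
{}^\gamma\!j_n&=2izG_{11}(n+1,n-1)+2iz^{-1}\bigl[G_{22}(n+1,n-1)+z^{-1}\bigr].
\end{align*}
By definition, $\sum\gamma_n$ is the sum of the diagonal entries of $(G-G_\circ)S\operatorname{diag}(1,-1)$.

We add one more density, a variant of $\rho^\hm$ built on the form
\[
\cN=\operatorname{diag}(1,-\eps|z|^2).
\]
Let $\Psi_n=(p_n,q_n)^T$ span the range of $G(n,n)$, and define
\begin{align*}
\eta_n&=\tfrac\eps2\log\frac{|p_n|^2-\eps|q_n/z|^2}{|p_n|^2-\eps|zq_n|^2},\\
{}^\eta\!j_n&=\eps\Re\Bigl[\frac{\langle\Psi_n,\cN V_n\Psi_n\rangle}{\langle\Psi_n,\cN\Psi_n\rangle}-\tfrac12\tr V_n\Bigr]+\tfrac\eps2\Im(z^2+z^{-2}).
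\end{align*}

\begin{thrm}\label{T:AL}
Let $|z|>1$ and let $\alpha$ be a solution of \eqref{AL}.

\textup{(i)} Suppose $\alpha\in\ell^2$. In the focusing case, suppose also that $|M|<4\log|z|$. Then $\bL$ is invertible, $G_{11}(n,n)\neq0$, and $|\alpha_nf_n|,|\beta_n\tilde f_n|<|z|$. With the principal branch of the logarithm, we have $\rho,j\in\ell^1$,
\[
\partial_t\rho=\nabla j,\qtq{and}\sum_n\rho_n=\log\cA.
\]
Here $\log\cA$ is continued from $0$ along the segment from $0$ to $\alpha$. For every $|z|>1$, there is a focusing state with $|M|=4\log|z|$ for which $\bL$ is not invertible.

\textup{(ii)} Suppose only that $\alpha\in\ell^2$ and that $\bL$ is invertible. Then $\gamma$, $\eta$, and their currents are in $\ell^1$, with $\partial_t\gamma=\nabla\,{}^\gamma\!j$ and $\partial_t\eta=\nabla\,{}^\eta\!j$. Moreover, $\eta_n\geq0$,
\begin{equation}\label{coercive}
\frac{|\alpha_n|^2}{1+|\alpha_n|^2}\leq\frac{4(\eta_n+\eta_{n+1})}{1-|z|^{-4}},
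\end{equation}
and $\sum_n\eta_n=\eps\bigl(\log|\cA|+\tfrac12M\bigr)$.

\textup{(iii)} In the defocusing case, suppose only that $\sup_n|\alpha_n|<1$. Let $G$ be the Green's function of $\widetilde\bL=\widetilde U-S$, where $\widetilde U_n=(1-\alpha_n\beta_n)^{-1/2}U_n$. Then the microscopic laws for $\rho$ and $\eta$, the positivity of $\eta$, and \eqref{coercive} all remain true.
\end{thrm}

The hypothesis in (iii) is preserved by the flow, since $\partial_t\log\det U_n=\nabla\tr V_n$ is bounded. Both of the following lemmas rest on an elementary identity: for $\psi=(p,q)^T$,
\begin{equation}\label{form}
\langle U_n\psi,\cN U_n\psi\rangle=|z|^2(1-\alpha_n\beta_n)\bigl(|p|^2-\eps|q/z|^2\bigr).
\end{equation}

\begin{lem}\label{L:defoc}
Let $\eps=1$ and $\sup|\alpha_n|<1$. Then $\widetilde\bL$ is invertible. For this operator, $E^\lf_n$ and $E^\rt_n$ are lines, on which $\cN$ is positive and negative definite, respectively. If $\alpha\in\ell^2$, the same is true of $\bL$, with the same lines.
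\end{lem}

\begin{proof}
By \eqref{form}, $\widetilde U_n^*\cN\widetilde U_n-\cN=|z|^2-1$. So for $y\in\ell^2$,
\[
(|z|^2-1)\|y\|^2=\langle\widetilde Uy,\cN\widetilde Uy\rangle-\langle Sy,\cN Sy\rangle\lesssim\|\widetilde\bL y\|\,\|y\|.
\]
This bound is uniform along the segment from $0$ to $\alpha$, so $\widetilde\bL$ is invertible by the method of continuity. Along a non-zero solution of $\widetilde\bL y=0$, the quantity $\langle y_n,\cN y_n\rangle$ is strictly increasing. This gives its sign on $E^\lf_n$ and on $E^\rt_n$, and it follows that both are lines. If $\alpha\in\ell^2$, then $\mu_n=\prod_{m<n}(1-\alpha_m\beta_m)^{1/2}$ is bounded above and below, and $\bL\mu=S\mu S^{-1}\widetilde\bL$.
\end{proof}

\begin{lem}\label{L:foc}
Let $\eps=-1$ and $\alpha\in\ell^2$. If $|M|<4\log|z|$, then $\bL$ is invertible. This may fail when $|M|=4\log|z|$.
\end{lem}

\begin{proof}
Suppose first that $\alpha$ is finitely supported. Let $\Psi_n$ be the solution equal to $z^ne_1$ for $n\ll0$. By Lemma~\ref{L:JP}, its first component is $\cA z^n$ for $n\gg0$, and $\cA$ is a polynomial in $z^{-2}$ with constant term $1$. Thus $|z|^{-2n}\langle\Psi_n,\cN\Psi_n\rangle$ passes from $1$ to $|\cA|^2$ as $n$ runs over $\Z$. By \eqref{form}, each step multiplies it by at most $1+|\alpha_n|^2$. Hence $|\cA|\leq e^{|M|/2}$ for all $|z|>1$. The Schwarz--Pick lemma, applied to $e^{-|M|/2}\cA$ as a function of $z^{-2}$, yields
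\[
|\cA|\geq\frac{1-e^{|M|/2}|z|^{-2}}{1-e^{-|M|/2}|z|^{-2}}.
\]
This bound extends to $\ell^2$ by continuity, which proves the first claim.

For the second, let $z=e^{\lambda/2}$ with $\lambda>0$, and take the soliton $\alpha_n=\sinh\lambda\,\sech(\lambda n)$. Then
\[
1+|\alpha_n|^2=\frac{\cosh(\lambda n+\lambda)\cosh(\lambda n-\lambda)}{\cosh^2(\lambda n)},
\]
so $|M|=2\lambda=4\log z$. Substitution shows that $\sech(\lambda n-\lambda)\,(z^{-n},-z^{n-1})^T$ is an $\ell^2$ null vector of $\bL$. Complex $z$ are reached by the substitution $(z,\alpha_n)\mapsto(e^{i\omega}z,e^{i(2n+1)\omega}\alpha_n)$, which changes $\bL$ only by unitary factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AL}]
Suppose $\alpha\in\ell^2$ and $\bL$ is invertible. Then $G-G_\circ$ is Hilbert--Schmidt. So $\Pi_n-\Pi_\circ$ is in $\ell^2$ and depends continuously on $\alpha$ in that norm. In particular, $\Pi$ has rank one. We apply Section~\ref{S:gen} with $B=e_1^T$ and $C=e_1$. By \eqref{Pi}, $G(n,n)=\Psi_n\Phi_{n+1}$, and so
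\[
G_{11}(n,n)=\sigma_n\tau_{n+1},\qquad\Psi_n=\sigma_n(1,f_n)^T,\qquad\Phi_{n+1}=\tau_{n+1}(1,\tilde f_n),
\]
whenever $\sigma_n\tau_{n+1}\neq0$. The equations for $\Psi$ and $\Phi$ then give
\begin{equation}\label{ratios}
\frac{\sigma_{n+1}}{z\sigma_n}=1+z^{-1}\alpha_nf_n\qtq{and}\frac{\tau_n}{z\tau_{n+1}}=1+z^{-1}\beta_n\tilde f_n.
\end{equation}
Thus $\rho_n=\frac12(\rho^\lf_n+\rho^\rt_{n+1})-\log z$. Likewise, $j_n=\frac12(j^\lf_n+j^\rt_{n+1})-i(z^2-1)$. So $\partial_t\rho=\nabla j$ wherever these are defined.

We now prove (i). Call a sequence admissible if it obeys the hypotheses of this part. Admissibility is preserved when the moduli $|\alpha_n|$ are decreased, and it implies that $\bL$ is invertible, by Lemmas~\ref{L:defoc} and~\ref{L:foc}.

Note that $E^\lf_n$ depends only on $\alpha_m$ with $m<n$, and $E^\rt_n$ only on those with $m\geq n$. If $\sigma_n=0$, then $E^\lf_n=\C e_2$, and the operator associated to $\alpha\one_{m<n}$ has a kernel. If $\tau_n=0$, then $E^\rt_n=\C e_1$, and the same is true for $\alpha\one_{m\geq n}$. Both truncations are admissible, so $\sigma_n\tau_n\neq0$ for all $n$. If $|\alpha_nf_n|\geq|z|$, then replacing $\alpha_n$ by $-z/f_n$ produces an admissible sequence with $\sigma_{n+1}=0$, by \eqref{ratios}. This is impossible. In the same way, $|\beta_n\tilde f_n|<|z|$.

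It follows that $f,\tilde f\in\ell^2$ and $\rho,j\in\ell^1$, all depending continuously on $\alpha$. For finitely supported $\alpha$, Theorem~\ref{T:gen}(ii) shows that the principal logarithms of either expression in \eqref{ratios} sum to a logarithm of $\cA$. Continuity along the segment identifies the branch, and continuity in $\ell^2$ removes the support condition. Lemma~\ref{L:foc} gives the last claim in (i).

We turn to (ii). As $\Pi_{n+1}=1+G(n+1,n)$ has trace one, $\gamma_n=2G_{11}(n+1,n)=-2(\Pi_{n+1})_{22}$. Since $\Pi_{11}\Pi_{22}=\Pi_{12}\Pi_{21}$ and $\Pi_{11}\to1$, we have $\gamma\in\ell^1$. From $\partial_t\Pi=[V,\Pi]$,
\[
\partial_t\gamma_n=2i(z\alpha_{n+1}-z^{-1}\alpha_n)G_{21}(n+1,n)-2i(z\beta_n-z^{-1}\beta_{n+1})G_{12}(n+1,n).
\]
The diagonal entries of $G(n+2,n)=U_{n+1}G(n+1,n)$ and $G(n+1,n-1)=G(n+1,n)U_n$ show that this equals $\nabla\,{}^\gamma\!j_n$, and also that ${}^\gamma\!j\in\ell^1$.

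The quantity $\langle\Psi_n,\cN\Psi_n\rangle$ is positive. This is obvious if $\eps=-1$ and follows from Lemma~\ref{L:defoc} if $\eps=1$. Hence $\eta_n$ is well defined and non-negative. By \eqref{form},
\begin{equation}\label{eta}
\eps\eta_n=\tfrac12\nabla\log\langle\Psi_n,\cN\Psi_n\rangle-\log|z|-\tfrac12\log\det U_n.
\end{equation}
As $\partial_t\Psi=V\Psi$ and $\partial_t\log\det U_n=\nabla\tr V_n$, we get $\partial_t\eta=\nabla\,{}^\eta\!j$. Both $\eta_n$ and ${}^\eta\!j_n$ are smooth functions of $\Pi_n$, $\alpha_n$, and $\alpha_{n-1}$ that vanish to second order at the background. So they are in $\ell^1$ and depend continuously on $\alpha$. For finitely supported $\alpha$, summing \eqref{eta} and using Lemma~\ref{L:JP} gives $\eps\sum\eta_n=\log|\cA|+\frac12M$. The general case follows by continuity.

To prove \eqref{coercive}, let $d$ be the pseudo-hyperbolic metric on the disk if $\eps=1$, and the chordal metric on the Riemann sphere if $\eps=-1$. We normalize so that $d(0,w)$ is $|w|$ and $|w|/\sqrt{1+|w|^2}$, respectively. Regard $f_n=q_n/p_n$ as a point of the sphere. The inequality $\log x\geq1-1/x$ gives
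\[
\eta_n\geq\tfrac12(1-|z|^{-4})\,d(0,zf_n)^2.
\]
The map $w\mapsto(\beta_n+w)/(1+\alpha_nw)$ is an isometry for $d$. It sends $0$ to $\beta_n$ and $f_n/z$ to $zf_{n+1}$. Therefore
\[
d(0,\beta_n)\leq d(0,zf_{n+1})+d(0,f_n/z)\leq d(0,zf_{n+1})+d(0,zf_n),
\]
and \eqref{coercive} follows.

For (iii), note that $\widetilde U$ obeys \eqref{ZC} with $V-\frac12\tr V$ in place of $V$. We apply Lemma~\ref{L:factor} to this pair. Choose non-zero scalars $\mu_n(t)$ with $\mu_{n+1}=(\det U_n)^{1/2}\mu_n$ and $\partial_t\mu_n=\frac12(\tr V_n)\mu_n$. Multiplying $\Psi$ by $\mu$ and $\Phi$ by $\mu^{-1}$ produces solutions of the equations for $U$ and $V$, and $G(n,n)$ is a multiple of $\Psi_n\Phi_{n+1}$. Lemma~\ref{L:defoc} gives $\sigma_n\tau_n\neq0$, $|zf_n|<1$, and $|\tilde f_n|<|z|$. The local computations above now apply unchanged.
\end{proof}

The explicit form of $V$ entered the laws for $\rho$ and $\eta$ only through their currents. So these are conserved densities for every flow under which $U$ obeys \eqref{ZC} with bounded $V$.

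Beyond the focusing threshold, $\eta$ is regular throughout the resolvent set, but $e^{\rho^\lf}$ and $e^{\rho^\rt}$ may have zeros and poles. Our last theorem shows that no other formula does better. The entries $G(n+a,n+b)$ with $|a|,|b|\leq r$ are smooth functions of $\alpha_{n-r},\dots,\alpha_{n+r}$ and $\Pi_n$. The theorem therefore covers every smooth density built from the Green's function near the diagonal, even one with values in $\C/2\pi i\Z$.

\begin{thrm}\label{T:no}
Consider the focusing case, and fix $|z|>1$ and an integer $r\geq0$. Let $\mathfrak P$ be the manifold of rank-one projections on $\C^2$. There is no $C^1$ function $F:\C^{2r+1}\times\mathfrak P\to\C\setminus\{0\}$ such that
\[
\prod_nF(\alpha_{n-r},\dots,\alpha_{n+r};\Pi_n)=\cA
\]
for all finitely supported $\alpha$ for which $\bL$ is invertible.
\end{thrm}

\begin{proof}
Suppose that $F$ exists, and denote the factors by $F_n$. Taking $\alpha=0$ shows that $F(0;\Pi_\circ)=1$. Consider $\alpha=\alpha^-+\alpha^+$, with $\alpha^-$ supported in $\{-r-2,-r-1\}$ and $\alpha^+$ supported in $\{r,r+1\}$. With $R=r+2$, put
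\[
\xi=z^{-R}T(0,-R)e_1\qtq{and}\zeta=z^{-R}e_1^TT(R,0).
\]
Then $\xi$ depends only on $\alpha^-$, and $\zeta$ only on $\alpha^+$. Moreover, $E^\lf_0=\C\xi$ and $E^\rt_0=\ker\zeta$. By Lemma~\ref{L:JP}, $\cA=\zeta\xi$.

For $n<0$, the factor $F_n$ depends only on $\alpha^-$ and $\Pi_0$. As $n\to-\infty$, we have $\Pi_n\to\Pi_\circ$ exponentially, locally uniformly in these variables. So $F^-=\prod_{n<0}F_n$ is a continuous non-vanishing function of $(\alpha^-,\Pi_0)$. Similarly, $F^+=\prod_{n\geq0}F_n$ depends only on $(\alpha^+,\Pi_0)$.

The vector $\xi$ is a multiple of $U_\circ^rU_{-r-1}(z,\beta_{-r-2})^T$. For fixed $\alpha_{-r-1}$, the map $\alpha_{-r-2}\mapsto\C\xi$ is therefore a homeomorphism from $\C$ onto $\C P^1$ minus a point. The omitted point is different for $\alpha_{-r-1}=0$ and $\alpha_{-r-1}=1$. Hence every line occurs as $\C\xi$, and $\alpha^-$ can be chosen locally as a continuous function of the line. In the same way, every line occurs as $\ker\zeta$.

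Given a line $\lambda$, choose $\alpha^\pm$ with $\C\xi=\lambda$ and $\ker\zeta=\lambda^\perp$. Then $\bL$ is invertible and $\Pi_0$ is the orthogonal projection onto $\lambda$. The vector $w=\xi/F^-$ is a non-zero element of $\lambda$ that does not involve $\alpha^+$. It satisfies $\zeta w=F^+$, and $\zeta$ is injective on $\lambda$, so $w$ is also independent of the choice of $\alpha^-$. Thus $\lambda\mapsto w$ is a continuous nowhere-vanishing section of the tautological line bundle over $\C P^1$. No such section exists.
\end{proof}

\end{document}
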